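\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\End}{\opname{End}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\Nil}{\opname{Nil}}
\newcommand{\GL}{\opname{GL}}
\newcommand{\rk}{\opname{rk}}
\newcommand{\adj}{\opname{adj}}
\newcommand{\ord}{\opname{ord}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\co}{{\mathcal O}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\rv}{{\underline{r}}}

\begin{document}

\title{On Kac polynomials in higher depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
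Let $Q$ be a quiver. We consider the number of absolutely indecomposable locally free representations of $Q$ of given rank over $\fq[t]/(t^\alpha)$. For $\alpha=1$ it is the Kac polynomial. We prove that for every $\alpha\geq 2$ these numbers are universal: the number of $\fq$-points of any scheme of finite type over $\Z$ is a linear combination of them, with coefficients in $\Q(q)$. Acyclic quivers suffice, and the same holds over $\Z/p^\alpha$. In particular, Kac's polynomiality theorem fails in every depth $\alpha\geq2$, which disproves a conjecture of Vernet. We give applications to preprojective algebras and to jets of moment maps.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $Q$ be a finite quiver and let $\rv$ be a dimension vector. By a theorem of Kac, \cite{Kac}, the number of isomorphism classes of absolutely indecomposable representations of $Q$ over $\fq$ of dimension $\rv$ is a polynomial in $q$. Hausel, Letellier and Rodriguez-Villegas proved in \cite{HLRV1} that its coefficients are nonnegative.

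Now replace the field by the ring $\co=\fq[t]/(t^\alpha)$, or by any quotient of length $\alpha$ of a discrete valuation ring with residue field $\fq$. The integer $\alpha$ is called the {\it depth}. Put a free $\co$-module of rank $r_i$ at each vertex $i$, and let $A_{Q,\rv}(\co)$ be the number of isomorphism classes of absolutely indecomposable representations obtained in this way.

These numbers were studied by Hausel, Letellier and Rodriguez-Villegas, \cite{HLRV2}, in connection with preprojective algebras, and by Wyss, \cite{Wyss}, in connection with Igusa zeta functions. It is shown there that $A_{Q,\rv}(\fq[t]/(t^\alpha))$ is a polynomial in $q$ when all ranks are at most one. Vernet, \cite{Vernet}, proved that these polynomials have nonnegative coefficients, and computed the case of quivers with one vertex in ranks two and three. This led him to conjecture that
$$A_{Q,\rv}(\fq[t]/(t^\alpha))\in\Z_{\geq0}[q]\qquad\hbox{for all }Q,\ \rv\hbox{ and }\alpha.$$
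To our knowledge, the count has been a polynomial in every case computed so far.

We show here that polynomiality fails as soon as $\alpha\geq2$. More precisely, fix $\alpha\geq 2$ and let $Z$ be any scheme of finite type over $\Z$. Theorems \ref{main} and \ref{main2} provide finitely many acyclic quivers $Q_j$, rank vectors $\rv_j$ and rational functions $c_j(q)$ such that
$$|Z(\fq)|=\sum_j c_j(q)\,A_{Q_j,\rv_j}(\co)$$
for all $q$ and all rings $\co$ of depth $\alpha$ with residue field $\fq$. The ranks can be taken at most $3$ if $\alpha\geq3$, and at most $9$ if $\alpha=2$.

Our first step resembles an idea of Caldero and Reineke, \cite[Section 3]{CR}. They integrate an identity in a completed Hall algebra, and deduce that the polynomiality of quiver Grassmannians is controlled by the varieties of representations $X$ on which $\dim\opname{Hom}(X,M)$ takes a fixed value. In section \ref{strata} we establish a principle of the same kind for $A_{Q,\rv}$. The varieties now consist of tuples of nilpotent matrices over $\co$ whose modules of intertwiners have prescribed lengths. The generating series which leads to them is classical over a field, see \cite{Kac,Hua,Schiffmann}. We use the principle in the direction opposite to \cite{CR}: by varying the number of arrows, we recover the cardinality of each single variety from the numbers $A_{Q,\rv}$.

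It remains to show that these varieties can be arbitrarily complicated. Section \ref{plane} reduces the counting of points of schemes to the counting of configurations of points and lines. This is a version of von Staudt's constructions, as used by Mn\"ev, \cite{Mnev}. The idea of refuting a polynomiality conjecture by spanning all counting functions, after inverting $q$ and the $q^n-1$, is due to Belkale and Brosnan, \cite{BB}.

Section \ref{universality} contains the main construction. For $\alpha\geq3$, certain $2\times2$ matrices behave as the lines of a plane, certain $3\times 3$ matrices behave as its points, and the length of the module of intertwiners detects incidence. The same computation shows that, for $\alpha\geq6$, polynomiality already fails with ten vertices and ranks at most two. In section \ref{two} we reduce depth two to depth three.

Section \ref{applications} draws the consequences. The numbers $A_{Q,\rv}$ need not be given by finitely many polynomials, even in a fixed characteristic. The same is true for the number of absolutely indecomposable modules over a preprojective algebra, and for the number of jets of the zero fibre of a moment map.

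The last section discusses a question which our method leaves open, namely the case of a fixed quiver.

\section{Indecomposables and spaces of morphisms.}\label{strata}

\subsection{}
Fix $\alpha\geq1$. A {\it ring of depth $\alpha$} is a ring $\co=\oo/\pi^\alpha\oo$, where $\oo$ is a discrete valuation ring with uniformizer $\pi$ and finite residue field $\fq$. We write $v$ for the valuation, and a bar denotes reduction modulo $\pi$. Set
$$\Lambda=\Q[q,\ q^{-1},\ (q^n-1)^{-1},\ n\geq1].$$
All our counting functions, and all elements of $\Lambda$, are viewed as functions on the class of rings of depth $\alpha$. So an identity between them is meant to hold for all such rings at once.

Let $Q$ be a quiver with set of vertices $I$, and let $\rv\in\N^I$. A {\it representation of rank $\rv$} consists of the modules $\co^{r_i}$ and of an $\co$-linear map for each arrow. The isomorphism classes are the orbits of $G_\rv=\prod_i\GL_{r_i}(\co)$. Note that $|G_\rv|$ is a unit of $\Lambda$.

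Since $\co$ is local, a direct summand of a representation is again free at each vertex, and the Krull-Schmidt theorem holds. If $W$ is indecomposable, then $\End(W)$ is local and its residue field $k_W$ is a finite extension of $\fq$. We call $W$ {\it absolutely indecomposable} if $k_W=\fq$. For $\co=\fq[t]/(t^\alpha)$, this means that $W$ stays indecomposable over $\overline\F_q$. Let $A_{Q,\rv}$ be the number of isomorphism classes of such $W$ of rank $\rv$.

Let $\Nil(V)$ be the set of nilpotent endomorphisms of $V$. We consider three series in commuting variables $z_i$, $i\in I$, where the sums run over the isomorphism classes of representations:
$$M(z)=\sum_{[V]}z^{\rk V},\quad N(z)=\sum_{[V]}\frac{|\Nil(V)|}{|\Aut(V)|}z^{\rk V},\quad T(z)=\sum_{[V]}\frac{|\End(V)|}{|\Aut(V)|}z^{\rk V}.$$
The following lemma is the part of the usual product formulas that we need, compare \cite{Hua,Schiffmann,Vernet}.

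\begin{lemma}\label{log}
Suppose that some entry of $\rv$ equals $1$. Then the coefficients of $z^\rv$ in $\log M$, $\log N$ and $\log T$ are respectively
$$A_{Q,\rv},\qquad \frac{A_{Q,\rv}}{q-1},\qquad \frac{qA_{Q,\rv}}{q-1}.$$
\end{lemma}

\begin{proof}
Write $V=\oplus_W W^{n_W}$ with pairwise non isomorphic indecomposables $W$. The quotient of $\End(V)$ by its radical is the product of the rings of $n_W\times n_W$ matrices over $k_W$. An endomorphism is nilpotent, resp.\ invertible, if and only if its class is. Hence each of the three series is a product, over all indecomposables $W$, of power series in $z^{\rk W}$ of the form $1+w\,z^{\rk W}+\ldots$, where $w$ is respectively
$$1,\qquad \frac1{|k_W|-1},\qquad\frac{|k_W|}{|k_W|-1}.$$
As $\rv$ is not a proper multiple of another vector, only the $W$ of rank $\rv$ contribute to the coefficient of $z^\rv$ in the logarithm, and each of them contributes $w$. If $r_i=1$, then $\End(W)$ acts on the one-dimensional space $W_i/\pi W_i$, so that $k_W=\fq$.
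\end{proof}

\subsection{}
For square matrices $X$ and $Y$ over $\co$, of possibly different sizes, let $[X,Y]$ be the length of the $\co$-module
$$\{\varphi\ :\ \varphi X=Y\varphi\}.$$
A scalar $\lambda$ is viewed as a $1\times 1$ matrix, so $[\lambda,X]$ is the length of $\ker(X-\lambda)$. Let $\Nil_n$ be the set of nilpotent $n\times n$ matrices over $\co$. We call $X\in\Nil_n$ {\it cyclic} if $\overline X$ has a single Jordan block. The characteristic polynomial of $X$ is denoted by $\chi_X$.

Lengths of kernels will be computed as follows. Let $S$ be an $n\times n$ matrix over $\oo$ with elementary divisors $\pi^{e_i}$, where $e_1\leq\ldots\leq e_n\leq\infty$. Let $\adj S$ be its adjugate matrix, and $v(\adj S)$ the least valuation of an entry of $\adj S$. Then
\begin{equation}\label{smith}
\opname{length}\ker(S|_{\co^n})=\sum_{i=1}^n\min(e_i,\alpha),\quad v(\det S)=\sum_{i=1}^ne_i,\quad v(\adj S)=\sum_{i=1}^{n-1}e_i.
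\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] We have $[X,Y]=[Y,X]$.
\item[(ii)] For $k\leq\alpha$, we have $[\lambda,X]\geq k$ if and only if $\chi_X(\lambda)\in\pi^k\co$.
\item[(iii)] If $X$ is cyclic, then $[X,Y]$ is the length of $\ker\chi_X(Y)$.
\item[(iv)] Let $f\in\co[x]$ be monic, with $\overline f=x^n$, $n\geq1$. The number of cyclic $X\in\Nil_n$ with $\chi_X=f$ is a unit $\gamma_n$ of $\Lambda$ which does not depend on $f$.
\end{itemize}
\end{lemma}

\begin{proof}
The maps $\varphi\mapsto Y\varphi-\varphi X$ and $\psi\mapsto\psi Y-X\psi$ are transposed for the trace pairing, so they have the same elementary divisors. This gives (i). Assertion (ii) follows from (\ref{smith}).

If $X$ is cyclic, the $\co[x]$-module defined by $X$ is $\co[x]/(\chi_X)$, by Nakayama's lemma. This gives (iii). It also shows that the matrices in (iv) form a single conjugacy class, whose centralizer is the group of units of the local ring $\co[x]/(f)$. This group has order $q^{\alpha n-1}(q-1)$.
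\end{proof}

\subsection{}
Let $I$ be a finite ordered set and let $P$ be the set of pairs $i<j$ in $I$. To a tuple of square matrices $X=(X_i)_{i\in I}$ we attach the vector $h(X)=([X_i,X_j])_{i<j}$ in $\N^P$. For $\rv\in\N^I$ and for any subset $H$ of $\N^P$, set
$$E_\rv^H=\Big\{X\in\prod_{i\in I}\Nil_{r_i}\ :\ h(X)\in H\Big\},\qquad e_\rv^H=\frac{|E_\rv^H|}{|G_\rv|}.$$
We write $e_\rv^h$ if $H=\{h\}$. These sets play the role of the varieties $E^{a,M}_{\underline m}$ of \cite{CR}.

For $n\geq1$, let $\cR_\alpha^n$ be the $\Lambda$-module spanned by the functions $e^H_\rv$, for all $I$, $H$ and all $\rv\neq0$ with entries at most $n$. It contains $\Lambda$. By taking disjoint unions of index sets, we see that it is a ring.

For $a\in\N^P$, let $Q(a)$ be the quiver with $a_{ij}$ arrows from $i$ to $j$ for $i<j$. The quivers of this form are exactly the acyclic ones. We count the pairs formed by a representation of $Q(a)$ and a nilpotent, resp.\ invertible, endomorphism, by choosing the endomorphism first. This gives the coefficients of $z^\rv$ in $N$ and $M$:
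\begin{equation}\label{burnside}
N_\rv=\sum_{h\in\N^P}e_\rv^h\,q^{a\cdot h},\qquad M_\rv=\frac1{|G_\rv|}\sum_{X\in G_\rv}q^{a\cdot h(X)}.
\end{equation}

\begin{proposition}\label{span}
Every element of $\cR_\alpha^n$ is a $\Lambda$-linear combination of functions $A_{Q,\rv}$ such that $Q$ is acyclic, all entries of $\rv$ are at most $n$, and some entry of $\rv$ equals $1$.
\end{proposition}

\begin{proof}
Fix $\rv\neq0$ and $H$, and put $|\rv|=\sum_i r_i$. Set
$$S_l(\rv,H)=\sum_{\substack{\rv^1+\ldots+\rv^l=\rv\\ \rv^1,\ldots,\rv^l\neq0}}\ \sum_{h^1+\ldots+h^l\in H}\ \prod_{k=1}^le_{\rv^k}^{h^k},\qquad L(\rv,H)=\sum_{l=1}^{|\rv|}\frac{(-1)^{l-1}}{l}S_l(\rv,H).$$
Thus $S_l$ is a weighted number of sequences of $l$ tuples of nilpotent matrices, which we call the {\it parts}. We have to express $S_1(\rv,H)=e_\rv^H$.

Suppose first that some entry of $\rv$ equals $1$. By lemma \ref{log} and (\ref{burnside}),
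\begin{equation}\label{vandermonde}
\frac{A_{Q(a),\rv}}{q-1}=\sum_{h}L(\rv,\{h\})\,q^{a\cdot h}.
\end{equation}
Only the $h$ in the box $\{0,\ldots,\beta\}^P$ contribute, where $\beta=\alpha\max_ir_i^2$. When $a$ runs over the same box, the matrix $(q^{a\cdot h})$ is a tensor power of the Vandermonde matrix of $1,q,\ldots,q^\beta$. It is therefore invertible over $\Lambda$. We obtain:
\begin{equation}\label{L}
L(\rv,H)\hbox{ is a $\Lambda$-linear combination of the }A_{Q(a),\rv}.
\end{equation}

Now let $\rv$ be arbitrary. For $m\geq1$, add $m$ new indices to $I$, and extend $\rv$ to $\rv[m]$ by entries equal to $1$. Let $H[m]$ be defined by the following conditions: the restriction of $h$ to $P$ lies in $H$, and for each new index $s$ there is some $i\in I$ with $h_{is}>0$. We claim that
$$S_l(\rv[m],H[m])=\Big(\frac l{q-1}\Big)^mS_l(\rv,H).$$
Indeed, a new index $s$ has rank one in exactly one part, where it carries a scalar $\lambda\in\pi\co$. For any nilpotent matrix $X$ of positive size we have $[\lambda,X]>0$. So the condition on $s$ says that its part has non zero rank on $I$. Since all parts are non zero, it follows that all of them have non zero rank on $I$. Conversely, given a sequence counted by $S_l(\rv,H)$, each new index can be placed in any of the $l$ parts, and $\lambda$ is arbitrary. Each such placement has total weight $|\pi\co|/|\co^\times|=1/(q-1)$. This proves the claim.

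Hence
$$(q-1)^mL(\rv[m],H[m])=\sum_{l=1}^{|\rv|}(-1)^{l-1}\,l^{m-1}\,S_l(\rv,H).$$
For $m=1,\ldots,|\rv|$ this is an invertible linear system over $\Q$. We solve it for $S_1(\rv,H)$ and apply (\ref{L}) to the vectors $\rv[m]$.
\end{proof}

\section{Configurations of points and lines.}\label{plane}

\subsection{}
In the sequel, a {\it point} is an element of $\fq^2$ and a {\it line} is a non vertical affine line $y=mx+c$. Let $\Gamma$ be a finite bipartite graph, whose two classes of vertices are called point vertices and line vertices. Let $c_\Gamma(q)$ be the number of ways to assign a point to each point vertex and a line to each line vertex, so that each edge joins a line to one of its points. No other condition is imposed.

We first allow more general conditions. A {\it system} consists of finitely many unknown points and lines, and of finitely many conditions of the following kinds:
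\begin{itemize}
\item[--] a point lies on a line;
\item[--] two lines have the same slope;
\item[--] two points have the same abscissa, or have different abscissas, or are distinct.
\end{itemize}

\begin{lemma}\label{systems}
The number of solutions of a system is a $\Lambda$-linear combination of functions $c_\Gamma$.
\end{lemma}

\begin{proof}
Let $n$ be the number of common points of two lines. It is $q$ if they are equal, $0$ if they are distinct with the same slope, and $1$ otherwise. By Lagrange interpolation, the characteristic function of each case is a polynomial in $n$ with coefficients in $\Lambda$. Moreover, $n^k$ is the number of ways to choose $k$ further points lying on both lines.

In the same way, the number of lines through two points is $q$ if they are equal, $0$ if they are distinct with the same abscissa, and $1$ otherwise. Its $k$-th power counts the choices of $k$ further lines through both points. We replace each condition which is not an incidence by the corresponding polynomial, and expand the product.
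\end{proof}

\subsection{}
The next proposition is an affine form of von Staudt's constructions, compare \cite{Mnev,BB}. We arrange the constructions so that they never degenerate, which makes the count exact for every $q$.

\begin{proposition}\label{staudt}
Let $Z$ be a scheme of finite type over $\Z$. Then $q\mapsto|Z(\fq)|$ is a $\Lambda$-linear combination of functions $c_\Gamma$.
\end{proposition}

\begin{proof}
We cut $Z$ into finitely many locally closed affine pieces. So we may assume that $Z$ is given by equations $F_j=F'_j$, where $F_j$ and $F'_j$ are in $\N[s_1,\ldots,s_n]$.

We start the system with three points $P_0$, $P_1$, $P_2$. We require that $P_0$ and $P_1$ have different abscissas, and that $P_0$ and $P_2$ are distinct with the same abscissa. The maps
$$(x,y)\mapsto(ax+b,\ cx+dy+e),\qquad ad\neq0,$$
form a group of order $q^3(q-1)^2$. It preserves all our conditions and acts simply transitively on such triples. So, up to this factor, we may suppose that $P_0=(0,0)$, $P_1=(1,0)$ and $P_2=(0,1)$.

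Each of the following objects exists and is unique. It can therefore be added to a system, with its defining conditions, without changing the number of solutions:
\begin{itemize}
\item[(a)] the line through two points whose abscissas differ;
\item[(b)] the line through a given point with the slope of a given line;
\item[(c)] the point of a given line with the abscissa of a given point;
\item[(d)] the common point of two lines whose slopes differ.
\end{itemize}

We represent $s\in\fq$ by the line $\ell_s$ with equation $y=sx$. The line $\ell_0$ is given by (a). From any point with ordinate $s$, the operations (b), (c), (a) give in turn the line $y=s$, the point $(1,s)$ and the line $\ell_s$. In particular, $P_2$ gives $\ell_1$. Conversely, from $\ell_s$ the operations (c), (b), (c) give $(1,s)$, the line $y=s$ and the point $(0,s)$.

Suppose that $\ell_s$ and $\ell_{s'}$ are given. The line through $(0,s')$ with slope $s$ contains the point $(1,s+s')$, and this gives $\ell_{s+s'}$. The line $y=s'$ meets $\ell_1$ in $(s',s')$. The point of $\ell_s$ with the same abscissa is $(s',ss')$, and this gives $\ell_{ss'}$.

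Now add $n$ unknown lines $\ell_{s_1},\ldots,\ell_{s_n}$ through $P_0$. Construct $\ell_{F_j(s)}$ and $\ell_{F'_j(s)}$ as above, and require that they have the same slope. The resulting system has $q^3(q-1)^2|Z(\fq)|$ solutions, and lemma \ref{systems} applies.
\end{proof}

\section{Universality}\label{universality}

\subsection{}
The next lemma computes $[X,Y]$ when $X$ has size two and the characteristic polynomial of $X$ nearly divides that of $Y$. It also gives a way to force both matrices to be cyclic, which is what allows us to avoid loops in the quiver.

Let $X\in\Nil_2$ and $Y\in\Nil_n$, with $n\geq2$. Lift them to $\oo$, and write the characteristic polynomials of the lifts as
$$f=x^2-\sigma x+\tau,\qquad g=uf+\rho_1x+\rho_0,$$
with $u\in\oo[x]$. Their resultant is
$$\Delta=\rho_1^2\tau+\rho_1\rho_0\sigma+\rho_0^2.$$

\begin{lemma}\label{key}
Let $1\leq e<\alpha$. Suppose that
$$v(\rho_1)\geq e,\qquad v(\rho_0)\geq e+1,\qquad v(\Delta)\geq\alpha+e+1.$$
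Then $[X,Y]\geq\alpha+e$. Equality holds if and only if $X$ and $Y$ are cyclic and $v(\rho_1)=e$.
\end{lemma}

\begin{proof}
On $n\times2$ matrices over $\oo$, consider the commuting operators $\xi:\varphi\mapsto\varphi X$ and $\eta:\varphi\mapsto Y\varphi$. Put $S=\eta-\xi$, so that $[X,Y]$ is the length of the kernel of $S$ over $\co$. The eigenvalues of $S$ are the differences between those of $Y$ and those of $X$, hence $\det S=\Delta$.

By the Cayley-Hamilton theorem,
$$S\cdot(\eta+\xi-\sigma)=f(\eta),\qquad u(\eta)f(\eta)=-(\rho_1\eta+\rho_0).$$
Set $W=u(\eta)\big(\rho_1(\eta-\sigma)-\rho_0\big)+\rho_1^2$. Then
$$f(\eta)W=-(\rho_1\eta+\rho_0)\big(\rho_1(\eta-\sigma)-\rho_0\big)+\rho_1^2(\eta^2-\sigma\eta+\tau)=\Delta.$$
This computation is valid for matrices $X$, $Y$ with indeterminate entries, for which $\Delta\neq0$. So we have identically
$$\adj S=(\eta+\xi-\sigma)W.$$
Modulo $\pi$ we have $\sigma\equiv0$, $u\equiv x^{n-2}$ and $\eta^n\equiv0$. The hypotheses on $\rho_1$ and $\rho_0$ thus give
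$$\adj S\equiv\rho_1\,\xi\,\eta^{n-1}\pmod{\pi^{e+1}}.$$
The operator $\xi\eta^{n-1}$ is non zero modulo $\pi$ if and only if $\overline X\neq0$ and $\overline Y^{n-1}\neq0$, that is, if and only if $X$ and $Y$ are cyclic. Hence $v(\adj S)\geq e$, with equality exactly in the case described in the lemma.

We now apply (\ref{smith}). If $v(\adj S)=e$, then the largest exponent $e_{2n}$ is greater than $\alpha$ and the others have sum $e$. So $[X,Y]=\alpha+e$.

Suppose that $v(\adj S)\geq e+1$. If $e_{2n}\geq\alpha$, then $[X,Y]\geq\alpha+\min(\alpha,e+1)=\alpha+e+1$. If $e_{2n}<\alpha$, then $[X,Y]=v(\Delta)\geq\alpha+e+1$.
\end{proof}

\subsection{}
We can now realize the plane by matrices.

\begin{proposition}\label{realize}
If $\alpha\geq3$, then $c_\Gamma\in\cR_\alpha^3$ for every bipartite graph $\Gamma$.
\end{proposition}

\begin{proof}
We describe a set $E^H_\rv$ by listing its matrices and the conditions on them.

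The first two are scalars $\lambda_0,\lambda_1\in\pi\co$ with $[\lambda_0,\lambda_1]=1$. There are $q^{2\alpha-3}(q-1)$ such pairs. Fix one of them. Subtracting $\lambda_0$ from all matrices affects neither nilpotency nor the numbers $[X,Y]$, and we may take a lift of $\lambda_1-\lambda_0$ as uniformizer. So we assume that $\lambda_0=0$ and $\lambda_1=\pi$.

Call $X\in\Nil_2$ a {\it line matrix} if $[\lambda_0,X]\geq\alpha-1$ and $[\lambda_1,X]\geq\alpha-1$. Call $Y\in\Nil_3$ a {\it point matrix} if $[\lambda_0,Y]\geq\alpha$ and $[\lambda_1,Y]\geq\alpha$. We apply lemma \ref{basic}(ii) and divide by $x(x-\pi)$. The conditions then say that the characteristic polynomials of lifts of $X$ and $Y$ have the form
\begin{align*}
f&=x(x-\pi)+\pi^{\alpha-2}m\,x+\pi^{\alpha-1}c,\\
g&=x(x-\pi)(x-\pi a)+\pi^{\alpha-1}b\,x+\pi^\alpha b',
\end{align*}
with $m,c,a,b,b'\in\oo$. The datum of $\chi_X$ is that of $m$ modulo $\pi^2$ and of $c$ modulo $\pi$. The datum of $\chi_Y$ is that of $a$ modulo $\pi^{\alpha-1}$ and of $b$ modulo $\pi$.

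Put $d=c+m-\pi^{\alpha-3}m^2$. We attach to $Y$ the point $(\overline a,\overline b)$, and to $X$ the line with slope $-\overline m$ and intercept $\overline d$. By lemma \ref{basic}(iv), each line comes from exactly $q\gamma_2$ cyclic line matrices, and each point comes from exactly $q^{\alpha-2}\gamma_3$ cyclic point matrices.

Let us divide $g$ by $f$. Modulo $f$ we have
\begin{align*}
g&\equiv-(x-\pi a)(\pi^{\alpha-2}m\,x+\pi^{\alpha-1}c)+\pi^{\alpha-1}b\,x+\pi^\alpha b',\\
x^2&\equiv(\pi-\pi^{\alpha-2}m)\,x-\pi^{\alpha-1}c.
\end{align*}
This gives
$$\rho_1=\pi^{\alpha-1}(am+b-d),\qquad\rho_0=\pi^\alpha(ac+b'+\pi^{\alpha-3}mc).$$
As $v(\sigma)\geq1$ and $v(\tau)\geq2$, we have $v(\Delta)\geq2\alpha$. So lemma \ref{key} applies with $e=\alpha-1$. It shows that $[X,Y]\geq2\alpha-1$, and that {\it equality holds if and only if $X$ and $Y$ are cyclic and the point of $Y$ is not on the line of $X$.}

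Now take a line matrix for each line vertex of $\Gamma$ and a point matrix for each point vertex. For each edge, require $[X,Y]\geq2\alpha$. For each vertex, take moreover an auxiliary matrix of the opposite kind, and require $[X,Y]=2\alpha-1$ for the pair formed by the matrix of the vertex and its auxiliary matrix.

The last conditions force all the matrices to be cyclic. For cyclic matrices, the conditions say exactly that the edges of $\Gamma$ are incidences and that the auxiliary pairs are not. There are $q^2-q$ points outside a given line, and $q^2-q$ lines avoiding a given point. If $\Gamma$ has $n$ vertices, we have used $n$ matrices of each kind, so that
$$|E_\rv^H|=q^{2\alpha-3}(q-1)\,\big(q^{\alpha-1}\gamma_2\gamma_3\,(q^2-q)\big)^n\,c_\Gamma(q).$$
The factor in front of $c_\Gamma$ is a unit of $\Lambda$.
\end{proof}

Propositions \ref{staudt}, \ref{realize} and \ref{span} together give our main result in depth at least three.

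\begin{theorem}\label{main}
Let $\alpha\geq3$ and let $Z$ be a scheme of finite type over $\Z$. There exist finitely many acyclic quivers $Q_j$, rank vectors $\rv_j$ and elements $c_j\in\Lambda$ such that
$$|Z(\fq)|=\sum_jc_j(q)\,A_{Q_j,\rv_j}(\co)$$
for every $q$ and every ring $\co$ of depth $\alpha$ with residue field $\fq$. Each $\rv_j$ can be chosen with all entries at most $3$ and some entry equal to $1$.
\end{theorem}

\subsection{}
Recall that $A_{Q,\rv}$ is a polynomial when all ranks are at most one. Another use of lemma \ref{key} shows that this bound cannot be raised to two.

\begin{proposition}\label{ranktwo}
Let $\alpha\geq6$ and $\rv=(1,1,1,1,1,1,2,2,2,2)$. There is an acyclic quiver $Q$ with ten vertices such that $A_{Q,\rv}(\fq[t]/(t^\alpha))$ is not a polynomial in $q$.
\end{proposition}

\begin{proof}
Take two scalars with $[\lambda_0,\lambda_1]=2$. After translation, $\lambda_0=0$ and $\lambda_1=\pi^2\varepsilon$ for a unit $\varepsilon$. Consider the $X\in\Nil_2$ with $[\lambda_0,X]\geq\alpha-1$ and $[\lambda_1,X]\geq\alpha-1$. By lemma \ref{basic}(ii), they are the matrices whose lifts have a characteristic polynomial of the form
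$$f=x(x-\pi^2\varepsilon)-\pi^{\alpha-3}(a+b)\,x+\pi^{\alpha-1}\varepsilon a,\qquad a,b\in\oo.$$
As $2(\alpha-3)\geq\alpha$, we have modulo $\pi^\alpha$
\begin{equation}\label{roots}
f(\pi^{\alpha-3}s)\equiv\pi^{\alpha-1}\varepsilon(a-s),\qquad f(\pi^2\varepsilon+\pi^{\alpha-3}s)\equiv\pi^{\alpha-1}\varepsilon(s-b).
\end{equation}
For two such matrices $X$ and $X'$, we have $\rho_1=\pi^{\alpha-3}(a+b-a'-b')$, $v(\rho_0)\geq\alpha-1$, $v(\sigma)\geq2$ and $v(\tau)\geq\alpha-1$. Hence $v(\Delta)\geq2\alpha-2$, and lemma \ref{key} applies with $e=\alpha-3$. So $[X,X']\geq2\alpha-3$, with equality if and only if both matrices are cyclic and $a+b\not\equiv a'+b'$ modulo $\pi$.

Take four more scalars $\nu_1,\nu_2,\nu'_1,\nu'_2$ with $[\lambda_0,\nu_i]\geq\alpha-3$ and $[\lambda_1,\nu'_j]\geq\alpha-3$. Write $\nu_i=\pi^{\alpha-3}s_i$ and $\nu'_j=\lambda_1+\pi^{\alpha-3}s'_j$. Take four matrices $X_{ij}$ as above, $1\leq i,j\leq2$, with $[\nu_i,X_{ij}]\geq\alpha$ and $[\nu'_j,X_{ij}]\geq\alpha$. By (\ref{roots}), this means that the parameters $(a,b)$ of $X_{ij}$ are congruent to $(s_i,s'_j)$ modulo $\pi$. Finally, require
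$$[X_{11},X_{12}]=[X_{21},X_{22}]=2\alpha-3,\qquad [X_{11},X_{22}],\ [X_{12},X_{21}]\geq2\alpha-2.$$
These conditions say that the $X_{ij}$ are cyclic and that, in $\fq$,
$$s'_1\neq s'_2,\qquad s_1+s'_1=s_2+s'_2,\qquad s_1+s'_2=s_2+s'_1.$$
They imply $2(s'_1-s'_2)=0$, and in characteristic $2$ they are satisfied by $s_1=s'_1=0$, $s_2=s'_2=1$. So we have defined a set $H$ such that $e_\rv^H$ vanishes if and only if $q$ is odd. In particular, $e^H_\rv$ is not a rational function of $q$.

We claim that $S_l(\rv,H)=0$ for $l\geq2$. Consider the part which contains $\lambda_0$. It contains the five other scalars, since $[\lambda_0,\lambda_1]$, $[\lambda_0,\nu_i]$ and $[\lambda_1,\nu'_j]$ are positive. The matrix $X$ of this part at the index of $X_{ij}$ satisfies $[\lambda_0,X]\geq\alpha-1$ and $[\lambda_1,X]\geq\alpha-1$. As $[\lambda_0,\lambda_1]=2$, this is impossible for a matrix of size at most one. Hence this part has rank $\rv$, which proves the claim.

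Therefore $e^H_\rv=L(\rv,H)$. By (\ref{L}), the $A_{Q(a),\rv}$ cannot all be polynomials.
\end{proof}

\section{The case of depth two.}\label{two}

In this section $\co$ has depth two, and we put $\co'=\fq[x]/(x^3)$, a ring of depth three. Multiplication by $\pi$ identifies $\fq$ with $\pi\co$. So $\pi k$ makes sense over $\co$ for any polynomial or matrix $k$ over $\fq$. If $k$ is an $n\times n$ matrix, the kernel of $\pi k$ has length $n+\dim\ker k$.

\subsection{}
We first recover matrices over $\co'$ from matrices over $\co$. This is a case of the description of similarity classes in depth two by means of centralizers, see \cite{PSS}. We give a direct proof, since we also need the morphisms.

Call $X\in\Nil_{3m}$ {\it cubic} if $\overline X$ has $m$ Jordan blocks of size three. Let $U$ be the $\co[x]$-module defined by $X$. Then $\overline U$ is a free $\co'$-module of rank $m$, and $X^3=\pi\Xi$ for a unique linear endomorphism $\Xi=\Xi(X)$ of $\overline U$. Since $X^3$ commutes with $X$, the map $\Xi$ is $\co'$-linear.

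\begin{lemma}\label{cubic}
\begin{itemize}
\item[(i)] The map $X\mapsto\Xi(X)$ induces a bijection between conjugacy classes of cubic matrices of size $3m$ and conjugacy classes of $m\times m$ matrices over $\co'$.
\item[(ii)] Let $X$ and $X'$ be cubic, of sizes $3m$ and $3m'$. Then
$$[X,X']=3mm'+[\Xi(X),\Xi(X')],$$
where the last bracket is taken over $\co'$. The order of the centralizer of $X$ in $\GL_{3m}(\co)$ is $q^{3m^2}$ times the order of the centralizer of $\Xi(X)$ in $\GL_m(\co')$.
\item[(iii)] For $X$ cubic of size $3m$, we have $[0,X]=m$ if and only if $\Xi(X)$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
Write an $m\times m$ matrix $\Xi$ over $\co'$ with polynomial entries of degree at most two, and set
$$U(\Xi)=\co[x]^m/(x^3-\pi\Xi)\,\co[x]^m.$$
By Euclidean division, this module is free of rank $3m$ over $\co$. The action of $x$ on it is cubic, with invariant $\Xi$. Conversely, let $X$ be cubic. A lift of an $\co'$-basis of $\overline U$ defines a morphism $U(\Xi(X))\to U$. It is surjective by Nakayama's lemma, hence bijective.

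Let $U'$ be the module of a cubic matrix of size $3m'$, with invariant $\Xi'$. An $\co[x]$-linear map $\varphi:\co[x]^m\to U'$ induces an $\co'$-linear map $\overline\varphi:(\co')^m\to\overline{U'}$. Each $\overline\varphi$ has $|\pi U'|^m=q^{3mm'}$ lifts. The map $\varphi$ factors through $U(\Xi)$ if and only if $\pi(\Xi'\overline\varphi-\overline\varphi\,\Xi)=0$, that is, $\Xi'\overline\varphi=\overline\varphi\,\Xi$. The induced map is an isomorphism if and only if $\overline\varphi$ is. This proves (i) and (ii).

The module $\ker X\cap\pi U$ has length $m$. The elements of $\ker\overline X$ are the $x^2\overline w$ with $\overline w\in\overline U$. Such an element is non zero if and only if $\overline w\notin x\overline U$. It has a lift $X^2w+\pi w'$ in $\ker X$ if and only if $\Xi\overline w\in x\overline U$. So $[0,X]=m$ if and only if $\Xi$ is injective on $\overline U/x\overline U$. This gives (iii).
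\end{proof}

\subsection{}
Next, we single out cubic matrices by conditions on brackets. The characteristic polynomial of $X\in\Nil_n$ is $x^n+\pi k_X$, where $k_X\in\fq[x]$ has degree less than $n$. We write $\ord$ for the order of vanishing at $x=0$. Note that $[0,X]$ is at least the number of Jordan blocks of $\overline X$, since $\ker X$ contains $\pi\ker\overline X$.

A {\it frame} consists of a scalar $\lambda\in\pi\co$ and of matrices $B\in\Nil_2$, $C\in\Nil_3$ and $D,F,F'\in\Nil_6$ such that
\begin{itemize}
\item[1.] $[\lambda,B]\geq2$, $[\lambda,D]\geq2$ and $[B,D]=3$;
\item[2.] $[D,F]=[D,F']=7$;
\item[3.] $[\lambda,C]=1$, $[F,C]=[F',C]=6$ and $[F,F']=9$.
\end{itemize}
As before, we reduce to $\lambda=0$ by a translation.

\begin{lemma}\label{frame}
The number of frames is a unit of $\Lambda$. Given a frame with $\lambda=0$, a matrix $X\in\Nil_{3m}$ satisfies
\begin{equation}\label{test}
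[\lambda,X]=m,\qquad[F,X]=[F',X]=6m
\end{equation}
if and only if $X$ is cubic and $\Xi(X)$ is invertible.
\end{lemma}

\begin{proof}
Let $\lambda=0$. The first two conditions in 1 say that $k_B(0)=k_D(0)=0$. We use the notation of lemma \ref{key} for the pair $(B,D)$. We have $v(\sigma)\geq1$ and $v(\tau)\geq2$, so $\pi x^2$ and $x^3$ lie in the ideal $(f,\pi^2)$. Hence, modulo $\pi^2$, we have $\rho_0\equiv0$, and $\rho_1$ is the coefficient of $x$ in $\chi_D$. It follows that $v(\Delta)\geq4$. By lemma \ref{key} with $e=1$, we have $[B,D]=3$ if and only if $B$ and $D$ are cyclic and $\ord k_D=1$.

Assume 1. By the Cayley-Hamilton theorem, $\chi_D(F)=\pi(k_D-k_F)(\overline F)$. So lemma \ref{basic}(iii) gives
$$[D,F]=6+\dim\ker\,(k_D-k_F)(\overline F).$$
This equals $7$ if and only if $F$ is cyclic and $\ord(k_D-k_F)=1$. The same holds for $F'$.

Assume 1 and 2. We have $[0,C]=1$ if and only if $k_C(0)\neq0$. In this case $C$ is cyclic and $C^6=0$, so that $[F,C]=3+\min(3,\ord k_F)$, and similarly for $F'$. Moreover $[F,F']=6+\min(6,\ord(k_F-k_{F'}))$.

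To sum up, the five matrices form a frame if and only if they are cyclic and
$$\ord k_B\geq1,\quad\ord k_C=0,\quad\ord k_D=1,\quad\ord k_F\geq3,\quad\ord(k_F-k_{F'})=3.$$
The numbers of choices for $k_B$, $k_C$, $k_D$, $k_F$, $k_{F'}$ are respectively $q$, $q^2(q-1)$, $q^4(q-1)$, $q^3$, $q^2(q-1)$, and there are $q$ choices for $\lambda$. The first assertion now follows from lemma \ref{basic}(iv).

Suppose that $X$ satisfies (\ref{test}). Since $\co^{3m}$ has length $6m$, we get $\chi_F(X)=\chi_{F'}(X)=0$. Hence $(k_F-k_{F'})(\overline X)=0$, and so $\overline X^3=0$. As $\overline X$ has at most $m$ Jordan blocks, $X$ is cubic. Then $\Xi(X)$ is invertible by lemma \ref{cubic}(iii).

Conversely, a cubic matrix satisfies $X^6=0$ and $\pi X^3=0$. So it is annihilated by $\chi_F$ and $\chi_{F'}$, and we conclude by lemma \ref{cubic}(iii).
\end{proof}

\begin{theorem}\label{main2}
Theorem \ref{main} holds for $\alpha=2$, with the bound $3$ on the ranks replaced by $9$.
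\end{theorem}

\begin{proof}
Let $\rv\in\N^I$ have entries at most $3$, and let $h\in\N^P$. Consider the tuples formed by a frame and by matrices $X_i\in\Nil_{3r_i}$, $i\in I$, such that $X_i$ satisfies (\ref{test}) with $m=r_i$, and $[X_i,X_j]=3r_ir_j+h_{ij}$ for $i<j$. Their number lies in $\cR_2^9$. By lemmas \ref{frame} and \ref{cubic}, it is the product of a unit of $\Lambda$ with
$$\frac{|\{\Xi\in G_\rv(\co')\ :\ h(\Xi)=h\}|}{|G_\rv(\co')|}.$$
Let $Q$ be an acyclic quiver with set of vertices $I$. By the second formula of (\ref{burnside}), the function $\co\mapsto M_\rv(\co')$ attached to $Q$ lies in $\cR_2^9$.

Suppose that some entry of $\rv$ equals $1$. By lemma \ref{log}, $A_{Q,\rv}$ is a polynomial with rational coefficients in the $M_{\rv'}$, $\rv'\leq\rv$. As $\cR^9_2$ is a ring, it contains the function $\co\mapsto A_{Q,\rv}(\co')$. By theorem \ref{main} in depth three, it therefore contains $|Z(\fq)|$. Proposition \ref{span} finishes the proof.
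\end{proof}

\section{Application to polynomiality questions}\label{applications}

\subsection{}
Let $\phi$ be a function on an infinite set of prime powers. We say that $\phi$ is {\it finitely uniform} if there are finitely many elements of $\Q(q)$ such that, for each $q$, one of them takes the value $\phi(q)$ at $q$. This includes the polynomials, and the functions which are polynomial on residue classes. The finitely uniform functions form a $\Lambda$-algebra.

The following theorem disproves the conjecture of \cite{Vernet} in every depth $\alpha\geq2$. It also shows that one cannot repair the conjecture by excluding finitely many primes, by passing to residue classes, or by fixing the characteristic.

\begin{theorem}\label{nonpoly}
Let $\alpha\geq2$. In each of the following cases, there exist an acyclic quiver $Q$ and a rank vector $\rv$ such that $A_{Q,\rv}(\co)$ is not a finitely uniform function of $q$:
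\begin{itemize}
\item[(i)] $\co=\F_p[t]/(t^\alpha)$, where $q=p$ runs over the primes;
\item[(ii)] $\co=\Z/p^\alpha$, where $q=p$ runs over the primes;
\item[(iii)] $\co=\fq[t]/(t^\alpha)$, where $q$ runs over the powers of a given prime $p$.
\end{itemize}
One can choose $\rv$ with some entry equal to $1$, and with all entries at most $3$ if $\alpha\geq3$, resp.\ at most $9$ if $\alpha=2$.
\end{theorem}

\begin{proof}
By theorems \ref{main} and \ref{main2}, it is enough to find a scheme $Z$ such that $|Z(\fq)|$ is not finitely uniform on the given set of prime powers. Note that a finitely uniform function which is $O(\sqrt q)$ is bounded. Indeed, each rational function which is used for infinitely many $q$ must have degree at most zero.

For (i) and (ii), let $Z$ be the affine curve $y^2=x^3-x$. The function $p-|Z(\F_p)|$ is $O(\sqrt p)$ by Hasse's bound. For $p\equiv1$ modulo $4$ it equals $\pm2a$, where $p=a^2+b^2$ with $a$ odd, see \cite[Chapter 18]{IR}. If $a$ were bounded, the sum of the inverses of these primes would converge. This contradicts Dirichlet's theorem.

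For (iii), let $Z$ be an elliptic curve over $\F_p$, viewed as a scheme over $\Z$. Set $t_n=p^n+1-|Z(\F_{p^n})|$. Then $|t_n|\leq2p^{n/2}$, and the relation $t_{2n}=t_n^2-2p^n$ shows that $t_n$ is unbounded.
\end{proof}

\subsection{}
Let $\Pi_Q$ be the preprojective algebra of $Q$ over $\fq$. By a theorem of \cite{HLRV2}, the number of isomorphism classes of absolutely indecomposable $\Pi_Q$-modules of dimension vector $\rv$ equals $A_{Q,\rv}(\fq[t]/(t^2))$. So theorems \ref{main2} and \ref{nonpoly} show that Kac's theorem has no analogue for preprojective algebras.

\begin{corollary}
For any scheme $Z$ of finite type over $\Z$, the function $|Z(\fq)|$ is a $\Lambda$-linear combination of numbers of absolutely indecomposable modules of given dimension vectors over preprojective algebras of acyclic quivers. In general, these numbers are not finitely uniform in $q$.
\end{corollary}

Let $R_\rv$ be the $\co$-module of representations of $Q$ of rank $\rv$, and let $\mathfrak g_\rv=\prod_i\End(\co^{r_i})$. We identify the dual of $R_\rv$ with the module of representations of the opposite quiver. The moment map is
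$$\mu_{Q,\rv}:R_\rv\times R_\rv^*\to\mathfrak g_\rv,\qquad(\varphi,\psi)\mapsto\sum_{\omega\in Q_1}(\varphi_\omega\psi_\omega-\psi_\omega\varphi_\omega),$$
where $Q_1$ is the set of arrows. Its zeros over $\fq[t]/(t^\alpha)$ are the jets of order $\alpha-1$ of the zero fibre, and its zeros over the rings $\Z/p^\alpha$ are counted by the Igusa zeta function. The link with $A_{Q,\rv}$ used below is due to Wyss and Vernet, \cite{Wyss,Vernet}.

\begin{corollary}
Let $\alpha\geq2$. In each of the three cases of theorem \ref{nonpoly}, there exist an acyclic quiver $Q$ and a rank vector $\rv$ such that the number of zeros of $\mu_{Q,\rv}$ over $\co$ is not finitely uniform in $q$.
\end{corollary}

\begin{proof}
Fix $\varphi\in R_\rv$. The map $\psi\mapsto\mu_{Q,\rv}(\varphi,\psi)$ is the transpose of the map $\mathfrak g_\rv\to R_\rv$, $X\mapsto X\varphi-\varphi X$, whose kernel is $\End(\varphi)$. The two images have the same cardinality, so the first map has $|R_\rv|\,|\End(\varphi)|/|\mathfrak g_\rv|$ zeros. Summing over $\varphi$, we get
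$$|\mu_{Q,\rv}^{-1}(0)|=\frac{|R_\rv|\,|G_\rv|}{|\mathfrak g_\rv|}\,T_\rv,$$
where $T_\rv$ is the coefficient of $z^\rv$ in $T$. The factor in front of $T_\rv$ is a unit of $\Lambda$.

Now take $Q$ and $\rv$ as in theorem \ref{nonpoly}. By lemma \ref{log}, $A_{Q,\rv}$ is a polynomial over $\Lambda$ in the $T_{\rv'}$, $\rv'\leq\rv$. Hence one of these is not finitely uniform.
\end{proof}

\section{Remarks on fixed quivers.}

\subsection{}
Our proofs are effective in the following sense: they produce a finite list of pairs $(Q,\rv)$, at least one of which is a counterexample. They do not tell which one. On the other hand, the matrix $(q^{a\cdot h})$ in (\ref{vandermonde}) stays invertible when $a$ runs over any translate of the box $\{0,\ldots,\beta\}^P$ in $\N^P$. So, in proposition \ref{ranktwo} for instance, every such translate contains a counterexample. In particular, polynomiality is not restored by taking many arrows.

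\subsection{}
We have used in an essential way the freedom to vary the quiver, and we obtain no information on a quiver fixed in advance. The most interesting case is that of one vertex and one loop, which amounts to counting the similarity classes of $n\times n$ matrices over $\co$. Their number is a polynomial in $q$ for $n\leq3$, \cite{AOPV}, and for $n=4$ in depth two, \cite{PSS}. We do not know whether this remains true for all $n$. By theorem \ref{nonpoly}, a proof would have to use a special property of this quiver.

\end{document}
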